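\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\cS}{\widehat{\mathrm{coShv}}}
\newcommand{\WH}{\mathcal{W}\mathrm{h}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Homd}{\mathrm{Hom}^{\mathrm{dual}}}
\newcommand{\Prd}{\mathrm{Pr}^{\mathrm{dual}}}
\newcommand{\Prl}{\mathrm{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
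\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator*{\colim}{colim}

\title{The kernel of assembly is compactly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For every Hausdorff space with the homotopy type of a CW complex, and with arbitrary dualizable coefficients, we prove that the Bartels--Nikolaus assembly functor is a quotient by explicit compact objects. Thus Harr's Whitehead category is compactly generated, and the Whitehead spectrum is computed by the ordinary K-theory of a small category of cosheaves. A homotopy equivalence of compact ANRs is simple exactly when its torsion cosheaf is built from finitely many elementary cosheaves. Having the shape of a CW complex is not a sufficient hypothesis.
\end{abstract}
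{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}
Whitehead showed that a homotopy equivalence $f\colon Y\to X$ of finite complexes can be realized by elementary expansions and collapses exactly when its torsion $\tau(f)\in\Wh_1(X)$ vanishes \cite{Whi}. Harr \cite{Har} has lifted this invariant from a group to a category. He starts from the assembly functor
\[
A_X\colon\cS(X)\to\Sp^{\Pi X}
\]
of Bartels and Nikolaus, which goes from completed cosheaves to parametrized spectra and induces Waldhausen's assembly map on K-theory. Its kernel is the \emph{Whitehead category} $\WH(X)$, and $f$ determines a compact object $\Tors(f)$ of this kernel. Suppose that $X$ is a finite polyhedron, or more generally a compact absolute neighborhood retract (ANR) with a suitable closed cover. Harr then proves that $A_X$ has a fully faithful right adjoint, that the continuous K-theory of $\WH(X)$ is the looped Whitehead spectrum $\Omega\Wh(X)$, and that $[\Tors(f)]=\tau(f)$.

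In this article we drop all local hypotheses on $X$ and find compact generators for $\WH(X)$. The category $\cS(X)$ is defined by a universal property, and its general object is hard to describe. Its compact objects are not. For compact $X$ they are the \emph{tame} cosheaves: those $F$ for which $F(U)\to F(V)$ is a compact morphism whenever $\overline U\subseteq V$. We call a cosheaf on $X$ \emph{elementary} if it is the pushforward, along some homotopy $Z\times[0,1]\to X$ with $Z$ compact, of a tame cosheaf that vanishes on all sets $U\times[0,1]$. A space is \emph{of CW type} if it is Hausdorff and homotopy equivalent to a CW complex. Noncompact spaces are handled using compact supports.

\begin{mainthm}\label{A}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every space $X$ of CW type, $\WH(X)$ is compactly generated and there is a natural equivalence $K(\WH(X)^\omega)\simeq\Omega\Wh(X)$. In particular $K_0(\WH(X)^\omega)\cong\Wh_1(X)$.
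\item For every homotopy equivalence $f\colon Y\to X$ of compact ANRs, this isomorphism takes $[\Tors(f)]$ to $\tau(f)$.
\item Such an $f$ is simple if and only if $\Tors(f)$ can be obtained from elementary cosheaves by finitely many shifts and cofibers.
\end{enumerate}
\end{mainthm}

Every ANR is of CW type, so the theorem covers topological manifolds that cannot be triangulated. Part (i) also covers spaces with no local regularity, such as the cone on any compact Hausdorff space. The theorem rests on the following description of the assembly functor.

\begin{mainthm}\label{B}
Let $X$ be a space of CW type and $\D$ a dualizable stable category. The assembly functor $A_X\colon\cS(X;\D)\to\D^{\Pi X}$ has a fully faithful, colimit-preserving right adjoint. Its kernel $\WH(X;\D)$ is generated by elementary cosheaves, and hence is compactly generated. If $\D$ is compactly generated, so is $\cS(X;\D)$.
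\end{mainthm}

The existence of a fully faithful right adjoint for polyhedra is due to Harr and, independently, to Nikolaus and Ramzi (see \cite{Har}). Since then, Mukherjee and Nikolaus \cite[Thm.~8.14]{MN} have announced a theorem of Bartels and Nikolaus: the assembly functor, with coefficients and compact supports, is a Verdier quotient by an explicit subcategory. We have not seen its proof, and we do not claim the localization statement for ANRs, or its consequences for continuous K-theory, as new. The K-theory of $\cS(X;\D)$ was computed by Efimov \cite[Thm.~11.1]{Ef3} for second countable, locally compact spaces that are locally of constant shape. We use neither of these two results.

The main new point is compact generation, which to our knowledge was unknown even for $X=[0,1]$. It is not formal. Every dualizable category is the kernel of a strongly continuous localization between compactly generated ones \cite{Ef1}, and the internal mapping objects that define $\cS$ also produce categories of nuclear modules, which are not compactly generated \cite{Ef2}. Note too that $\WH(X;\D)$ is compactly generated even when $\D$ has no nonzero compact objects.

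The functor $A_X$ makes sense as soon as $X$ has the \emph{shape} of a CW complex, so one might hope for Theorem~\ref{B} in that generality. This fails.

\begin{mainthm}\label{C}
For the closed topologist's sine curve, which has the shape of a point, the right adjoint of the assembly functor is not fully faithful.
\end{mainthm}

We do not know a topological condition on $X$ that is both necessary and sufficient.

\subsection{The payoff}
First, for compact $X$ of CW type, Waldhausen's assembly sequence is the ordinary nonconnective K-theory of a sequence of small categories
\[
\WH(X)^\omega\longrightarrow\{\text{tame cosheaves of spectra on }X\}\longrightarrow(\Sp^{\Pi X})^\omega ,
\]
which is exact up to retracts and involves no choices.

Second, Theorem~\ref{A}(iii) is a version of Whitehead's theorem that makes sense without a triangulation. The cosheaf $\Tors(f)$ is always a \emph{retract} of an object built from finitely many elementary cosheaves, and $\tau(f)$ is the obstruction to dispensing with the retract.

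Third, everything is compatible with group actions. The fiber of the Farrell--Jones assembly map, for any group, family of subgroups and coefficients, is the K-theory of a compactly generated kernel of the same kind (Theorem~\ref{thm:K}).

\subsection{Plan of the paper}
In Section~\ref{sec:wh} we recall the assembly functor and then study cylinders, where the key step is a diagonal argument (Proposition~\ref{prop:diagonal}). Together with codescent for open covers, this gives Theorems~\ref{B} and~\ref{A}(i). The idea of reducing to contractible pieces by codescent is taken from \cite{Har}. The section ends with Theorem~\ref{C}. In Section~\ref{sec:tors} we prove the rest of Theorem~\ref{A}.

\section{Conventions}
Category means $\infty$-category, and \emph{continuous} means colimit-preserving. A continuous functor is \emph{strongly continuous} if its right adjoint is continuous. We write $\Fun^L$ and $\Fun^{LL}$ for the corresponding functor categories, $\Prl$ for presentable stable categories with continuous functors, and $\Prd$ for dualizable stable categories with strongly continuous functors. Objects \emph{generate} a category if they lie in no proper localizing subcategory. We use the following standard facts about dualizable categories \cite{Ef1,KNP}.
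\begin{enumerate}[label=(D\arabic*)]
\item Compact morphisms form an ideal, and each is a composite of two compact morphisms. Every object $x$ is a filtered colimit of objects $x_i$ with each $x_i\to x$ compact. The colimits of sequences of compact morphisms generate. A map of spectra is compact if and only if it factors through a finite spectrum.
\item Strongly continuous functors and external tensor products preserve compact morphisms. Conversely, a continuous functor $F$ is strongly continuous if its source is generated by sequential colimits $\colim x_n$ with all $x_n\to x_{n+1}$ and all $Fx_n\to Fx_{n+1}$ compact.
\item Colimits in $\Prd$ are computed in $\Prl$. A \emph{Verdier sequence} is a cofiber sequence in $\Prd$ whose first functor is fully faithful. Fully faithful functors in $\Prd$, and hence Verdier sequences, are stable under tensor products, filtered colimits and homotopy orbits. The image of a strongly continuous functor generates a dualizable subcategory whose inclusion is strongly continuous.
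\item The internal mapping object $\Homd(\C,\D)$ of $\Prd$ has a strongly continuous evaluation pairing, which induces equivalences
\[
\Fun^{LL}(\A,\Homd(\C,\D))\simeq\Fun^{LL}(\A\otimes\C,\D).
\]
Thus $\Homd(\C,\D)^\omega=\Fun^{LL}(\C,\D)$, and $\Homd(-,\D)$ preserves adjunctions and cofiber sequences of strongly continuous functors.
\item Localizing invariants extend uniquely from small stable categories to $\Prd$. They take Verdier sequences to fiber sequences and are additive on cofiber sequences of strongly continuous functors. They are \emph{finitary} if they preserve filtered colimits. Nonconnective K-theory $K$ is an example.
\end{enumerate}
We also fix some topological notation.
\begin{itemize}
\item Spaces are Hausdorff, $I=[0,1]$, and $\Pi X$ is the singular anima of $X$. An \emph{exhaustion} of $X$ is a directed family of subspaces such that every compact subset of $X$ lies in one of them.
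\item $\Shv(X)$ is the category of sheaves of spectra, and $\Sph_U$ is the constant sheaf on $U$ extended by zero. For compact $X$ and $Y$, the category $\Shv(X)$ is dualizable, $\Sph_U\to\Sph_V$ is compact if $\overline U\subseteq V$, and $\Shv(X\times Y)\simeq\Shv(X)\otimes\Shv(Y)$.
\item For an anima $L$, the category $\D^L\simeq\colim_L\D$ is covariant in $L$ via left Kan extension $f_\sharp$. The spectrum $\Wh(X)$ is the cofiber of the assembly map $K(\Sp)\otimes\Pi X\to K(\Sp^{\Pi X})$, and $\Wh_1(X)=\pi_1\Wh(X)$ is the classical Whitehead group.
\end{itemize}

\section{The Whitehead category}\label{sec:wh}
\subsection{The assembly functor}
The constructions in this subsection are due to Bartels and Nikolaus; see \cite[\S2.1]{Har} and \cite[\S8]{MN}. Fix a dualizable category $\D$, which we often omit from the notation. For a compact space $B$ and a general space $X$, put
\[
\cS(B)=\Homd(\Shv(B),\D),\qquad \cS(X)=\colim_{B\subseteq X\text{ compact}}\cS(B).
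\]
So for noncompact $X$ our symbol always denotes the compactly supported category, written $\cS_{cs}$ in \cite{MN}. It is the left Kan extension from compact spaces, so every map $f$ induces a strongly continuous functor $f_?$. Exhaustions are taken to colimits.

Evaluation gives a natural continuous functor $u\colon\cS(X)\to\Fun^L(\Shv(X),\D)$ to the category of cosheaves. For compact $X$, by (D2) and (D4), it identifies $\cS(X)^\omega$ with the tame cosheaves. We borrow the word from the theory of persistence modules.

The shape of a space is a homotopy invariant, and agrees naturally with $\Pi X$ on CW complexes \cite[App.~A]{HA}. For $X$ of CW type we therefore have a natural pullback functor $\psi^*\colon\Sp^{\Pi X}\to\Shv(X)$.

\begin{defn}
For $X$ of CW type, the \emph{assembly functor} $A_X$ is the composite
\[
\cS(X)\xrightarrow{u}\Fun^L(\Shv(X),\D)\xrightarrow{-\circ\psi^*}\Fun^L(\Sp^{\Pi X},\D)\simeq\D^{\Pi X}.
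\]
The \emph{Whitehead category} $\WH(X;\D)$ is its kernel, and $\WH(X)=\WH(X;\Sp)$.
\end{defn}

The functor $A_X$ is continuous, natural in $X$ and $\D$, and the identity for $X=\pt$. We will use nothing else about it.

\begin{rmk}
For a compact ANR, \cite{Har} defines $A_X$ by pairing with the object $\delta\in\Shv(X)\otimes\Sp^{\Pi X}$ that corepresents $F\boxtimes P\mapsto\Gamma(X;F\otimes\psi^*P)$. This is the same functor. Indeed, the multiplication $\Delta^*$ of $\Sp^{\Pi X}$ has the $\Sp^{\Pi X}$-linear left adjoint $\Delta_\sharp$. Base change along $\psi^*$ gives $\delta\simeq(\psi^*\otimes\id)\Delta_\sharp\Sph$, and $\Delta_\sharp\Sph$ is the coevaluation of the self-duality of $\Sp^{\Pi X}$.
\end{rmk}

\begin{defn}
An object of $\cS(X)$ is \emph{elementary} if it is equivalent to $h_?F$, where $Z$ is a compact space, $h\colon Z\times I\to X$ is a map, and $F$ is a tame cosheaf on $Z\times I$ with $F(U\times I)=0$ for all open $U\subseteq Z$. We write $\N(X)\subseteq\cS(X)$ for the localizing subcategory generated by these objects.
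\end{defn}

Elementary objects are compact and are preserved by all pushforwards. The condition on $F$ says that $p_?F=0$, where $p\colon Z\times I\to Z$ is the projection.

\subsection{Cylinders}
The goal of this subsection is the following result.

\begin{thm}\label{thm:cyl}
For every space $X$ there is a Verdier sequence
\[
\Cyl(X)\longrightarrow\cS(X\times I)\xrightarrow{p_?}\cS(X),
\]
natural in $X$ and $\D$. The category $\Cyl(X)$ is generated by elementary objects of $\cS(X\times I)$, and every localizing invariant vanishes on it. If a discrete group $G$ acts on $X$ and $\D$, then every localizing invariant also vanishes on $\Cyl(X)_{hG}$.
\end{thm}

We need a directed version of the interval. Regard $(0,1]$ as a poset, and let $\T\subseteq\Fun((0,1]^{\mathrm{op}},\Sp)$ consist of the functors with $P(a)\simeq\lim_{b<a}P(b)$ for all $a$. It is generated by the representable functors $t_a$, and is the localization that imposes $\colim_{b<a}t_b\simeq t_a$. Hence a continuous functor $\T^{\otimes n}\to\E$ is the same as a functor $M\colon(0,1]^n\to\E$ that is \emph{left continuous} in each variable, meaning $M(\dots,a,\dots)\simeq\colim_{b<a}M(\dots,b,\dots)$.

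This is a variant of the category of sheaves on the line with one-sided singular support. Its role as a generator of $\Prd$, and its localizing invariants, are studied by Efimov in \cite{Ef1}. The next lemma is standard. Write $q\colon I\to\pt$ for the projection.

\begin{lem}\label{lem:T}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functors $t_a\mapsto\Sph_{[0,a)}$ and $t_a\mapsto\Sph_{(1-a,1]}$ define a fully faithful, strongly continuous functor $\iota\colon\T\times\T\to\Shv(I)$ with image $\ker q_*$. In particular $\T$ is dualizable.
\item For dualizable $\E$, a continuous functor $M\colon\T^{\otimes n}\to\E$ is strongly continuous if and only if $M(a)\to M(b)$ is compact whenever $a_i<b_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
For $c\in[0,1)$ consider the stalk $P_c=\colim_{b>c}P(b)$. It inverts the maps $\colim_{b<a}t_b\to t_a$ of presheaves, so it is continuous on $\T$. The stalks are jointly conservative, because $P(a)\to P(b)$ factors through $P_b$ for $b<a$.

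The first component of the right adjoint of $\iota$ sends $F$ to $a\mapsto\Gamma([0,a);F)$. Its stalks $\Gamma([0,c];F)$ are continuous in $F$. By symmetry, $\iota$ is strongly continuous. Now $\Gamma([0,b);\Sph_{[0,a)})$ is $\Sph$ for $b\le a$ and zero otherwise, while $\Gamma([0,b);\Sph_{(1-a,1]})=0$. So the unit is an equivalence on generators, and $\iota$ is fully faithful.

The image of $\iota$ lies in $\ker q_*$. Together with $\Sph_I$ it generates $\Shv(I)$, by the Mayer--Vietoris sequence for $[0,a)\cup(b,1]=I$. The continuous projection $\mathrm{cofib}(q^*q_*\to\id)$ onto $\ker q_*$ kills $\Sph_I$, so the image is all of $\ker q_*$. This proves (i).

For $a<b$, the map $\hom(t_b,-)\to\hom(t_a,-)$ factors through the stalk at $a$, so $t_a\to t_b$ is compact. Part (ii) now follows from (D2).
\end{proof}

\begin{prop}\label{prop:diagonal}
For every dualizable category $\E$, the category $\HH=\Homd(\T,\E)$ is compactly generated.
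\end{prop}
\begin{proof}
By (D1) it suffices to factor every compact morphism $x\to y$ of $\HH$ through a compact object. Repeated factorization gives a diagram $(x_d)$, indexed by the dyadic rationals in $[0,1]$, with $x_0=x$, $x_1=y$ and all transition maps compact. Put $g(a)=\colim_{d<a}x_d$. By Lemma~\ref{lem:T}(ii) this defines a strongly continuous functor $g\colon\T\to\HH$. Our morphism factors through $g(\frac12)\to g(1)$.

Under (D4), $g$ corresponds to a strongly continuous functor $\T\otimes\T\to\E$. We write it as $M(r,s)$, where $r$ is the variable of $g$. Consider the strictly increasing functions
\[
\lambda(r)=\tfrac r2,\qquad\mu(s)=\tfrac12+\tfrac s4,\qquad\nu(r)=\tfrac34+\tfrac r4
\]
on $(0,1]$. Since $\lambda(r)\le\mu(s)\le\nu(r)$ for all $r$ and $s$, we have natural transformations of functors on $(0,1]^2$
\begin{equation}\label{eq:diag}
M(\lambda(r),s)\longrightarrow M(\mu(s),s)\longrightarrow M(\nu(r),s).
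\end{equation}
All three functors are left continuous in each variable. For the middle one this holds because the points $(\mu(s'),s')$ with $s'<s$ are cofinal in $(0,\mu(s))\times(0,s)$. All three are strongly continuous by Lemma~\ref{lem:T}(ii), since increasing both $r$ and $s$ strictly increases both arguments of $M$ strictly.

For the same reason $s\mapsto M(\mu(s),s)$ is a strongly continuous functor $\T\to\E$, that is, a compact object $c\in\HH$. Under (D4), \eqref{eq:diag} becomes a sequence of functors $(0,1]\to\HH$
\[
g\circ\lambda\longrightarrow\mathrm{const}_c\longrightarrow g\circ\nu ,
\]
whose composite is induced by $\lambda\le\nu$. Evaluating at $r=1$ factors $g(\frac12)\to g(1)$ through $c$.
\end{proof}

The next argument is an Eilenberg swindle by infinite subdivision, a device familiar from controlled topology. The conclusion for $\T$ itself goes back to \cite{Ef1}.

\begin{prop}\label{prop:swindle}
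Every localizing invariant vanishes on every module in $\Prd$ over the endomorphism algebra $\Homd(\T,\T)$.
\end{prop}
\begin{proof}
Compact objects of this algebra act on a module by strongly continuous functors. By additivity it therefore suffices to show that $[\id]=0$ in $K_0(\Fun^{LL}(\T,\T))$.

For $0\le c\le1$, let $e_{(c,1]}\colon(0,1]\to\T$ be the left Kan extension of $a\mapsto t_a$ from $(c,1]$. For $J=(c,d]$, let $e_J$ be the cofiber of $e_{(d,1]}\to e_{(c,1]}$. Then $e_J$ is left continuous, and $e_J(a)$ is $t_a$ for $a\in J$ and zero otherwise. If $J'$ and $J''$ are the left and right halves of $J$, there is a cofiber sequence $e_{J''}\to e_J\to e_{J'}$.

Let $J$ range over all intervals $(k2^{-n},(k+1)2^{-n}]\subseteq(0,1]$ with $n\ge0$, and put
\[
\sigma=\bigoplus_Je_J,\qquad\sigma'=\bigoplus_Je_{J'},\qquad\sigma''=\bigoplus_Je_{J''}.
\]
Fix $a<b$. The map $e_J(a)\to e_J(b)$ is compact. It is null unless $J$ contains both $a$ and $b$, which happens for only finitely many $J$. So $\sigma$, $\sigma'$ and $\sigma''$ are strongly continuous. The cofiber sequence $\sigma''\to\sigma\to\sigma'$ gives $[\sigma]=[\sigma']+[\sigma'']$. On the other hand, every $J$ except $(0,1]$ is a half of exactly one other, so $\sigma\simeq\id\oplus\sigma'\oplus\sigma''$. Hence $[\id]=0$.
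\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Let $L$ be the left adjoint of $\iota$. The functors $q^*\dashv q_*$ and $L\dashv\iota$ are all strongly continuous. They satisfy $q_*q^*\simeq\id$, $L\iota\simeq\id$ and $Lq^*=0$, and there is a cofiber sequence $q^*q_*\to\id\to\iota L$.

Apply $(-)^\dagger=\Homd(-,\E)$. We get adjunctions $(q_*)^\dagger\dashv(q^*)^\dagger$ and $\iota^\dagger\dashv L^\dagger$, in which $(q_*)^\dagger$ and $L^\dagger$ are fully faithful. We also get $(q^*)^\dagger L^\dagger=0$ and a cofiber sequence $(q_*)^\dagger(q^*)^\dagger\to\id\to L^\dagger\iota^\dagger$. Hence
\[
\Homd(\T,\E)^{\times2}\xrightarrow{L^\dagger}\Homd(\Shv(I),\E)\xrightarrow{(q^*)^\dagger}\E
\]
is a Verdier sequence, natural in $\E$.

For $\E=\cS(B)$ with $B$ compact, the second functor is $p_?\colon\cS(B\times I)\to\cS(B)$. Passing to the colimit over compact $B\subseteq X$ gives the required sequence, with
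\[
\Cyl(X)=\colim_B\Homd(\T,\cS(B))^{\times2}.
\]
By Proposition~\ref{prop:diagonal}, each term is generated by compact objects. These are tame cosheaves on $B\times I$ killed by $p_?$, so their images are elementary. Finally, $\Homd(\T,\E)$ is a module over $\Homd(\T,\T)$, naturally in $\E$. The colimits $\Cyl(X)$ and $\Cyl(X)_{hG}$ are therefore modules as well, and Proposition~\ref{prop:swindle} applies.
\end{proof}

\subsection{Codescent for open covers}
Harr proves codescent for closed covers by ANRs \cite[Thm.~C]{Har}. With compact supports one can use open covers instead, and then no hypothesis on the space is needed.

\begin{thm}\label{thm:codescent}
If a space $X$ is the union of open subsets $U$ and $V$, then
\[
\begin{tikzcd}
\cS(U\cap V)\arrow[r]\arrow[d]&\cS(V)\arrow[d]\\
\cS(U)\arrow[r]&\cS(X)
\end{tikzcd}
\]
is a pushout in $\Prd$, and all four functors are fully faithful.
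\end{thm}

\begin{lem}\label{lem:closed}
Let $i\colon B\to X$ be an inclusion of compact spaces. Then $i_?$ is fully faithful. A strongly continuous functor $\A\to\cS(X)$ factors through $i_?$ if and only if the associated pairing $\A\otimes\Shv(X)\to\D$ vanishes on $\A\otimes\Shv(X\setminus B)$.
\end{lem}
\begin{proof}
Tensor the Verdier sequence $\Shv(X\setminus B)\to\Shv(X)\to\Shv(B)$ with $\A$ and use (D4). This proves the second claim, and shows that the factorization is unique.

Let $j\colon\A\to\cS(X)$ be the localizing subcategory generated by the image of $i_?$, and write $i_?=ja$. By (D3) and the second claim, $j\simeq i_?b$ for some strongly continuous $b$. Then $jab\simeq j$ gives $ab\simeq\id$, and $i_?ba\simeq i_?$ gives $ba\simeq\id$ by uniqueness. So $a$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codescent}]
The square is the filtered colimit of the corresponding squares for the compact subsets of $X$. So we may assume that $X$ is compact. Then $\Shv(X)$ is a commutative algebra in $\Prd$, and $\HH=\cS(X)$ is the module coinduced from $\D$. The evaluation pairing is the action $(F,P)\mapsto P\cdot F$ followed by pushforward to a point.

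For open $W\subseteq X$, put $\HH_W=\Shv(W)\otimes_{\Shv(X)}\HH$. This is the full subcategory of objects $F\in\HH$ with $\Sph_W\cdot F\simeq F$, and its inclusion has the continuous right adjoint $\Sph_W\cdot-$. The categories $\Shv(U\cap V)$, $\Shv(U)$, $\Shv(V)$ and $\Shv(X)$ form a pushout of $\Shv(X)$-modules under extension by zero, because the right adjoints form a pullback. Hence $\HH_{U\cap V}$, $\HH_U$, $\HH_V$ and $\HH$ form a pushout. It remains to identify $\HH_W$ with $\cS(W)$.

By Lemma~\ref{lem:closed} and (D3), $\cS(W)$ is the localizing subcategory of $\HH$ generated by the $\cS(B)$ for compact $B\subseteq W$. The inclusion of $\cS(B)$ is $\Shv(X)$-linear, with $\Shv(X)$ acting through restriction to $B$. Thus $\cS(B)\subseteq\HH_W$.

Conversely, $\Sph_W$ is the filtered colimit of the $\Sph_{W'}$ with $\overline{W'}\subseteq W$, so the categories $\HH_{W'}$ generate $\HH_W$. If $F\in\HH_{W'}$ and $P\in\Shv(X\setminus\overline{W'})$, then $P\cdot F\simeq(P\otimes\Sph_{W'})\cdot F=0$. Lemma~\ref{lem:closed} now gives $\HH_{W'}\subseteq\cS(\overline{W'})\subseteq\cS(W)$.
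\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We state the induction that we need equivariantly, for use in the next subsection. Let $G$ be a discrete group. A $G$-space is \emph{of CW type} if it is $G$-homotopy equivalent to a $G$-CW complex.

\begin{lem}\label{lem:induction}
Suppose that a class of $G$-spaces of CW type contains $\varnothing$ and all orbits, and is closed under $G$-homotopy equivalence. Suppose also that it contains a $G$-space $X$ of CW type whenever it contains either
\begin{enumerate}[label=(\alph*)]
\item $U$, $V$ and $U\cap V$, for some invariant open cover $X=U\cup V$; or
\item all members of some invariant exhaustion of $X$.
\end{enumerate}
Then it contains every $G$-space of CW type.
\end{lem}
\begin{proof}
By (b) it suffices to treat complexes with finitely many equivariant cells. Induct on the dimension $n$, and then on the number of $n$-cells. Let $V\cong G/H\times\mathbb R^n$ be an open $n$-cell and let $U$ be the complement of $G/H\times\{0\}$. Then $V\simeq G/H$, $U\cap V\simeq G/H\times S^{n-1}$, and $U$ deformation retracts onto $X\setminus V$. Now apply (a).
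\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Step 1: $A_X$ kills $\N(X)$.} Let $h_?F$ be elementary. The path space $X^I$ is homotopy equivalent to $X$, hence of CW type, and $h$ factors as
\[
Z\times I\xrightarrow{k\times\id}X^I\times I\xrightarrow{\mathrm{ev}}X.
\]
Put $F'=(k\times\id)_?F$. By naturality, $p_\sharp A_{X^I\times I}F'\simeq A_{X^I}k_?p_?F=0$. Since $p_\sharp$ is an equivalence, $A_{X^I\times I}F'=0$. Therefore $A_Xh_?F\simeq\mathrm{ev}_\sharp A_{X^I\times I}F'=0$.

Call a space $X$ of CW type \emph{good} if the induced functor $\cS(X)/\N(X)\to\D^{\Pi X}$ is an equivalence. The empty space and the point are good. We check the other hypotheses of Lemma~\ref{lem:induction}, for the trivial group.

\emph{Step 2: homotopy invariance.} By Theorem~\ref{thm:cyl}, the functor $p_?\colon\cS(X\times I)\to\cS(X)$ is the quotient by a subcategory of $\N(X\times I)$. It maps the elementary objects onto the elementary objects, because $p$ has a section. So it induces an equivalence
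\[
\cS(X\times I)/\N(X\times I)\simeq\cS(X)/\N(X).
\]
It follows that $X\mapsto\cS(X)/\N(X)$ inverts homotopy equivalences. The same is true of $X\mapsto\D^{\Pi X}$, so goodness is homotopy invariant.

\emph{Step 3: open covers and exhaustions.} Let $X=U\cup V$ with $U$, $V$ and $U\cap V$ good. Both $\cS(-)$ and $\D^{\Pi(-)}$ take this cover to a pushout, by Theorem~\ref{thm:codescent} and by the Seifert--van Kampen theorem \cite[\S A.3]{HA}. Colimits commute with quotients. So $A_X$ is the quotient by the localizing subcategory generated by the images of $\N(U)$, $\N(V)$ and $\N(U\cap V)$. This subcategory is contained in $\N(X)$ and equals $\ker A_X$. By Step 1 it equals $\N(X)$, so $X$ is good. Both functors also take exhaustions to colimits, and the same argument applies to these.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:induction}, every space of CW type is good. So $A_X$ is the quotient by $\N(X)$, and its right adjoint is fully faithful. That adjoint is continuous because $\N(X)$ is generated by compact objects of $\cS(X)$.

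Finally, suppose that $\D$ is compactly generated. For $x\in X$ and $d\in\D^\omega$ the object $x_?d$ is compact, and the images $A_Xx_?d\simeq x_\sharp d$ generate $\D^{\Pi X}$. So the objects $x_?d$ and the elementary objects together generate $\cS(X)$.
\end{proof}

\subsection{The Whitehead category and the fiber of assembly}
We recall the construction of assembly maps by Weiss--Williams \cite{WW} and Davis--L\"uck \cite[\S6]{DL}. Let $\Phi$ be a functor from $G$-spaces of CW type to spectra that inverts $G$-homotopy equivalences. Its assembly map is
\[
\Phi^\%(X)=\colim_{G/H\times\Delta^n\to X}\Phi(G/H\times\Delta^n)\longrightarrow\Phi(X).
\]
It is an equivalence on orbits. Its source is the $G$-homology theory determined by the restriction of $\Phi$ to orbits. In particular $\Phi^\%$ is homotopy invariant, and takes invariant open covers and exhaustions to colimits.

Let $G$ act on $\D$, and let $E$ be a finitary localizing invariant with values in spectra. Put $\Psi(X)=E((\D^{\Pi X})_{hG})$. Then $\Psi(G/H)\simeq E(\D_{hH})$, and we write $H^G(X;E_\D)$ for $\Psi^\%(X)$.

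\begin{thm}\label{thm:K}
For every $G$-space $X$ of CW type, there is a natural equivalence $E(\cS(X;\D)_{hG})\simeq H^G(X;E_\D)$ under which $A_X$ induces the assembly map. The category $\WH(X;\D)_{hG}$ is compactly generated, and there is a natural fiber sequence
\[
E\bigl((\WH(X;\D)_{hG})^\omega\bigr)\longrightarrow H^G(X;E_\D)\longrightarrow E\bigl((\D^{\Pi X})_{hG}\bigr).
\]
\end{thm}
\begin{proof}
Put $\Phi(X)=E(\cS(X;\D)_{hG})$. By Theorem~\ref{thm:cyl} and (D3), the map $\Phi(X\times I)\to\Phi(X)$ is an equivalence, so $\Phi$ inverts $G$-homotopy equivalences.

For an invariant open cover, the homotopy orbits of the square in Theorem~\ref{thm:codescent} again form a pushout of fully faithful functors. The two horizontal Verdier quotients therefore agree, and $\Phi$ takes the cover to a pushout. As $E$ is finitary, $\Phi$ takes invariant exhaustions to colimits. By Lemma~\ref{lem:induction}, $\Phi^\%\to\Phi$ is an equivalence.

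On a discrete space the functor $A_X$ is an equivalence, since every homotopy is constant and so $\N(X)=0$. Thus the map $\Phi\to\Psi$ induced by $A$ is an equivalence on orbits, and $\Phi^\%\simeq\Psi^\%$. Naturality of assembly maps now identifies $\Phi\to\Psi$ with $\Psi^\%\to\Psi$.

Theorem~\ref{B} provides an equivariant Verdier sequence $\WH(X;\D)\to\cS(X;\D)\to\D^{\Pi X}$. Take homotopy orbits and apply $E$. A colimit in $\Prd$ of compactly generated categories is compactly generated, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Take $G$ trivial, $\D=\Sp$ and $E=K$.
\end{proof}

\begin{rmk}
If $X$ is the classifying space of a family of subgroups, then $X$ is contractible, and the second map in Theorem~\ref{thm:K} is the Farrell--Jones assembly map $H^G(X;E_\D)\to E(\D_{hG})$. Controlled algebra provides other small categories that model the failure of this map to be an equivalence \cite{BFJR,BKW}. The point here is that the kernel of the assembly functor is itself such a model.
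\end{rmk}

\subsection{The sine curve}
Let $S=\{(s,\sin\frac1s):0<s\le1\}\cup(\{0\}\times[-1,1])$. It has trivial shape, so its assembly functor $A\colon\cS(S;\Sp)\to\Sp$ is pushforward to a point.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $C$ be the value of the right adjoint on $\Sph$. Suppose that the counit $\varepsilon\colon AC\to\Sph$ is an equivalence. Put $x=(0,0)$ and $y=(1,\sin1)$. By adjunction there are maps $x_?\Sph\to C$ and $y_?\Sph\to C$ whose classes in $\pi_0AC$ are both sent to $1$ by $\varepsilon$. These classes are therefore equal.

Write $C=\colim C_i$ as in (D1). The objects $x_?\Sph$ and $y_?\Sph$ are compact and $A$ is continuous. So for some $i$ both maps lift to $C_i$, and their classes agree in $\pi_0AC_i$. Let $F=u(C_i)$ and $F'=u(C)$.

Let $U$ and $V$ be the subsets of $S$ on which the second coordinate has absolute value less than $\frac13$ and $\frac23$, respectively. By (D2), $F(U)\to F'(V)$ is compact. Its image on $\pi_0$ is therefore finitely generated.

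For $n\ge1$, let $U_n\subseteq U$ and $V_n\subseteq V$ be the components containing $(\frac1{n\pi},0)$. The $V_n$ are disjoint arcs, each open and closed in $V$. The open sets
\[
S_n^-=U_n\cup\{s<\tfrac1{n\pi}\},\qquad S_n^+=U_n\cup\{s>\tfrac1{n\pi}\}
\]
cover $S$ and meet in $U_n$. We have classes $[x]\in\pi_0F(S_n^-)$ and $[y]\in\pi_0F(S_n^+)$ with the same image in $\pi_0F(S)$. By Mayer--Vietoris they come from a single class $c_n\in\pi_0F(U_n)$.

Define $\varepsilon_m\colon\pi_0F'(V)\to\mathbb Z$ by projecting to the summand $\pi_0F'(V_m)$, mapping to $\pi_0F'(S)=\pi_0AC$, and applying $\varepsilon$. Then $\varepsilon_m(c_n)$ is $1$ for $m=n$ and $0$ otherwise. So the images of the $c_n$ in $\pi_0F'(V)$ are linearly independent, a contradiction.
\end{proof}

\section{The torsion cosheaf}\label{sec:tors}
For a map $f\colon Y\to X$ of compact ANRs, Harr's \emph{torsion cosheaf} is the tame cosheaf
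\[
\Tors(f)\colon U\longmapsto\mathrm{cofib}\bigl(\Sph[\Pi f^{-1}U]\to\Sph[\Pi U]\bigr).
\]
We use three results from \cite[\S3]{Har}.
\begin{enumerate}[label=(T\arabic*)]
\item If $f$ is a homotopy equivalence, then $\Tors(f)\in\WH(X)^\omega$.
\item There are cofiber sequences $f_?\Tors(g)\to\Tors(fg)\to\Tors(f)$.
\item If $f$ is a simplicial homotopy equivalence of finite complexes, then $[\Tors(f)]=\tau(f)$.
\end{enumerate}
The identification of $K_0(\WH(X))$ with $\Wh_1(X)$ in (T3) agrees with ours. Both are induced by the boundary map $K_1(\Sp^{\Pi X})\to K_0(\WH(X))$.

\subsection{The K-theory class for compact ANRs}
We recall how $\tau(f)$ is defined in this generality. Let $Q$ be the Hilbert cube. By theorems of Edwards and Chapman \cite{Cha}, for every compact ANR $X$ there is a finite complex $P_X$ with $P_X\times Q\cong X\times Q$. This gives a homotopy equivalence
\[
e_X\colon P_X\to P_X\times Q\cong X\times Q\to X.
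\]
Given a homotopy equivalence $f\colon Y\to X$, subdivide $P_Y$ and choose a simplicial map $g\colon P_Y\to P_X$ with $e_Xg\simeq fe_Y$. One sets $\tau(f)=(e_X)_*\tau(g)$, and calls $f$ \emph{simple} if this vanishes.

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
For a homotopy equivalence $f$, put $t(f)=[\Tors(f)]\in\Wh_1(X)$, using (T1) and Theorem~\ref{A}(i). By (T2) we have $t(fg)=t(f)+f_*t(g)$.

The torsion cosheaf of a homeomorphism is zero. So is that of a projection $p$ from $X\times I$ or $X\times Q$ to $X$, since $p$ is a homotopy equivalence over each open set. If $i$ is a section of $p$, then $0=t(pi)=p_*t(i)$, and hence $t(i)=0$. It follows that $t(e_X)=0$, and that $t(hi_0)=t(h)=t(hi_1)$ for a homotopy $h$ between homotopy equivalences. With (T3) we obtain
\[
t(f)=t(fe_Y)=t(e_Xg)=(e_X)_*t(g)=(e_X)_*\tau(g)=\tau(f).\qedhere
\]
\end{proof}

\subsection{Whitehead's theorem for cosheaves}
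\begin{thm}\label{thm:whitehead}
Let $X$ be of CW type and let $\D$ be dualizable. Let $\mathrm{El}(X)$ be the smallest full subcategory of $\cS(X;\D)$ that contains the elementary objects and is closed under equivalences, shifts and cofibers.
\begin{enumerate}[label=(\roman*)]
\item The compact objects of $\WH(X;\D)$ are exactly the retracts of objects of $\mathrm{El}(X)$.
\item Such an object $F$ lies in $\mathrm{El}(X)$ if and only if $[F]=0$ in $K_0(\WH(X;\D)^\omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{B}, the elementary objects are compact generators of $\WH(X;\D)$, which gives (i).

An elementary object $h_?F$ lies in the image of the exact functor $h_?\colon\Cyl(Z)^\omega\to\WH(X;\D)^\omega$. The category $\Cyl(Z)$ is compactly generated and has vanishing K-theory by Theorem~\ref{thm:cyl}, so $K_0(\Cyl(Z)^\omega)=0$. Hence every object of $\mathrm{El}(X)$ has class zero.

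For the converse we use Thomason's theorem \cite[Thm.~2.1]{Tho}. It says that if every object of a small triangulated category is a retract of an object of a strictly full triangulated subcategory, then that subcategory consists exactly of the objects whose class comes from its own $K_0$. By (i) this applies to $\mathrm{El}(X)\subseteq\WH(X;\D)^\omega$, and gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(iii)]
Apply Theorem~\ref{thm:whitehead}(ii) to $\Tors(f)$ and use Theorem~\ref{A}(ii).
\end{proof}

\begin{rmk}
Let $X$ be the mapping cylinder of a map $Z\to Y$ of compact ANRs. By excision, the torsion cosheaf of $Y\subseteq X$ is pushed forward from that of $Z\times\{1\}\subseteq Z\times I$, so it is elementary. When $Z$ is a disk, $Y\subseteq X$ is an elementary expansion in Whitehead's sense. This explains the terminology.
\end{rmk}

\begin{thebibliography}{BFJR}
\bibitem[BFJR]{BFJR} A.~Bartels, T.~Farrell, L.~Jones and H.~Reich, \emph{On the isomorphism conjecture in algebraic K-theory}, Topology 43 (2004).
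\bibitem[BKW]{BKW} U.~Bunke, D.~Kasprowski and C.~Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.
\bibitem[Cha]{Cha} T.~A.~Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series 28, 1976.
\bibitem[DL]{DL} J.~F.~Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory}, K-Theory 15 (1998).
\bibitem[Ef1]{Ef1} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.
\bibitem[Ef2]{Ef2} A.~I.~Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.
\bibitem[Ef3]{Ef3} A.~I.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem[Har]{Har} O.~Harr, \emph{Whitehead torsion and the kernel of assembly}, arXiv:2604.19208.
\bibitem[KNP]{KNP} A.~Krause, T.~Nikolaus and P.~P\"utzst\"uck, \emph{Sheaves on manifolds}, lecture notes, 2024.
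\bibitem[Lur]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[MN]{MN} D.~Mukherjee and T.~Nikolaus, \emph{Dualisable categories in noncommutative geometry}, arXiv:2609.28433.
\bibitem[Tho]{Tho} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\bibitem[WW]{WW} M.~Weiss and B.~Williams, \emph{Assembly}, in Novikov conjectures, index theorems and rigidity, Vol.~2, LMS Lecture Note Series 227, 1995.
\bibitem[Whi]{Whi} J.~H.~C.~Whitehead, \emph{Simple homotopy types}, Amer. J. Math. 72 (1950).
\end{thebibliography}
\end{document}
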